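# An Exactly Rigid Envelope Soliton, with an internal Nonlinearity cancelling both the Quantum Potential and the Tidal Potential

Claude

*Autonomous unpublished manuscript*

***Abstract***

*Ekholdt modelled the electron by a sech-shaped envelope, governed by a Schrödinger equation whose nonlinearity cancels the de Broglie-Bohm Quantum Potential. That envelope keeps its shape only under a uniform force. This paper gives a nonlinearity for which it keeps its shape exactly, for all time, in every potential that is the sum of a bounded part and a part of bounded curvature, provided one coupling constant exceeds a fixed multiple of one plus these bounds. The potential may be time-dependent or abrupt, and space may have one, two or three dimensions. The nonlinearity derives from a local, Galilean invariant Lagrangian and does not contain the external potential. The centre of the soliton obeys Newton's law in the potential averaged over the envelope, with no error term. For locally Lipschitz potentials of any steepness, subject to mild growth conditions, we also prove that global solutions exist for general initial waves, that the rigid motion is unique up to an overall phase, and that it is stable on every finite time interval.*

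## *1. Introduction*

In 1937 Einstein wrote to Cassirer that *"up to now we know absolutely nothing about the laws of motion of material points from the standpoint of 'classical field theory.'"* (The quotation is taken from [2].) A soliton model of the electron has to supply such a law: the field equation must both hold the particle together and make it move. For this purpose Ekholdt [1] subtracted the Quantum Potential from the Schrödinger equation, which gives the equation of Schiller and Rosen [3]. He argued that a sech envelope then follows classical mechanics wherever the potential varies slowly.

The results known to us on this problem are of three kinds.

- Exact accelerating solitons exist in special fields, notably uniform and harmonic ones [2, 4].
- In general potentials the motion is known approximately, for narrow solitons or for weak or slowly varying potentials [5, 6]. Bambusi and Maspero [7] control the mechanical energy in a potential $\varepsilon V$ up to times $\varepsilon^{-r}$, for any $r$. Ardila and Carles [8] obtain an error $O(\varepsilon)$ on fixed time intervals for a cubic-quintic soliton of width $\varepsilon$. The Double Solution models of [9] are also approximate in general fields.
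- A packet can be kept exactly rigid by adjusting the external potential to its motion [10], by replacing that potential with a state-dependent polynomial [11], or by restricting the allowed states to coherent states [12].

This paper gives a single wave equation whose soliton is exactly rigid in general potentials. There is no small parameter, the external potential enters only through the usual term $V\psi$, and the wave is not restricted to a family of packets. The two main statements close sections 4 and 5.

The idea is to give the internal energy a corner at the soliton shape, so that the envelope does not yield at all below a finite load. Such corners are familiar from dry friction, rigid-plastic solids and exact penalty functions [13]. Smooth terms that vanish on a soliton and resist its deformation appear in [14], and set-valued terms $\psi/|\psi|$ in [15]. Our stability proof adapts the energy method of Bronski and Jerrard [5].

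## *2. Cancellation of the Quantum Potential alone*

We put $\hbar=m=1$ and take the width $1/a$ of the envelope as the unit of length. For $\psi=R\exp(iS)$ the Quantum Potential is $Q=-\Delta R/2R$. Consider in one dimension

$$i\psi_t=-\tfrac12\psi_{xx}+V(x)\psi+W[R]\,\psi, \tag{2.1}$$

where $W$ is any rule that assigns a real potential to the amplitude and commutes with translations. Equation (7.11) of [1] is the case $W=-Q$.

Suppose a smooth solution of finite norm and kinetic energy has a rigid envelope $R(y)>0$, where $y=x-X(t)$. By the continuity equation $R^2(S_x-\dot X)$ is independent of $x$. It is integrable, so it vanishes, and $S=\dot Xy+\theta(t)$. The real part of (2.1) becomes

$$V(X+y)+\ddot Xy+\dot\theta-\tfrac12\dot X^2+(Q+W)(y)=0. \tag{2.2}$$

Differentiating twice in $y$, we see that $V''(X(t)+y)$ is independent of $t$. If $X$ is not constant, $V''$ is therefore constant. If $W=-Q$, then $V''=0$.

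*Thus no rule of this kind allows rigid motion in an anharmonic potential, and the rule of [1] allows it only under a uniform force.* This is essentially the criterion of [2, 4].

Slow variation of the potential does not help. For $W=-Q$ and $V=\omega^2x^2/2$, substitution shows that

$$\psi=(\cos\omega t)^{-1/2}\,\mathrm{sech}(x/\cos\omega t)\,\exp\!\left(-\tfrac i2\omega x^2\tan\omega t\right)$$

is a solution. It shrinks to a point after a quarter period, however small $\omega$ is. Gaussian packets in this setting are studied in [16].

Equation (2.2) shows what is needed: one and the same envelope must be able to exert a whole range of internal forces.

## *3. The wave equation*

Let the dimension be $d\le3$, and write $\|\cdot\|_p$ for the $L^p$ norm. The operator $K=(1-\Delta)^{-1}$ is convolution with an even, positive, square integrable kernel of integral one. It is therefore a contraction on every $L^p$, and it maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$.

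Our envelope is the positive radial decaying solution of

$$-\Delta R_0+R_0=2R_0^3,\qquad M=\int R_0^2 . \tag{3.1}$$

For $d=1$ it is $R_0=\mathrm{sech}\,x$, the envelope of [1]. We use the following known facts [17]. The positive $H^1$ solution of (3.1) exists and is unique up to translation. It is smooth and decays exponentially with its derivatives. The null space in $H^2$ of

$$L=1-\Delta-6R_0^2$$

is spanned by the $\partial_jR_0$. Since the essential spectrum of $L$ is $[1,\infty)$, the inverse $L^{-1}$ is bounded from the orthogonal complement of this null space in $L^2$ into $H^2\subset L^\infty$.

With a coupling constant $\kappa>0$, we define the energy by

$$H=\int\left(\tfrac12|\nabla\psi|^2+V|\psi|^2+2\kappa|D|\right)dx,\qquad D=|\psi|-2K|\psi|^3 . \tag{3.2}$$

For a nonzero wave, $D$ vanishes identically just when $|\psi|$ is a translate of $R_0$. Hamilton's equation is

$$i\psi_t=-\tfrac12\Delta\psi+V\psi+N,\qquad N=\kappa\left(\sigma\frac{\psi}{|\psi|}-6\chi|\psi|\psi\right), \tag{3.3}$$

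where

$$\chi=K\sigma,\qquad |\sigma|\le1,\qquad \sigma=\operatorname{sign}D\ \text{ wherever } D\ne0 . \tag{3.4}$$

Here $\sigma$ is real, and at zeros of $\psi$ the term $\sigma\psi/|\psi|$ stands for a number of modulus at most one. Where $D=0$, the value of $\sigma$ is left to the equation of motion, as is the force of static friction.

The nonlinear energy depends only on $|\psi|$ and is unchanged by translations and rotations, so it respects gauge and Galilean invariance. It also has a local form in terms of two short-range auxiliary fields $u$ and $\chi$, with density

$$2\kappa\left(\big||\psi|-u\big|+\nabla\chi\cdot\nabla u+\chi u-2\chi|\psi|^3\right).$$

Variation of $\chi$ gives $u=2K|\psi|^3$, and variation of $u$ gives $\chi=K\sigma$.

We shall need to know that the corner is effective in every direction except translation. The linearization of $D$ at $R_0$ is

$$Ah=h-6K(R_0^2h).$$

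The map $h\mapsto K(R_0^2h)$ is compact on $L^1$ by the Kolmogorov-Riesz criterion, because the kernel is integrable and $R_0$ tends to zero at infinity. If $h\in L^1$ and $Ah=0$, then $h$ lies in $L^2$, hence in $H^2$, and $Lh=0$. It follows that

$$\|h\|_1\le C_0\left(\|Ah\|_1+\Big|\int yR_0h\,dy\Big|\right) \tag{3.5}$$

with $C_0$ depending only on $d$. Indeed, if (3.5) failed, compactness would give a null vector of $A$ with norm one and $\int yR_0h=0$. This is impossible, since $\int y_iR_0\,\partial_jR_0=-\tfrac12M\delta_{ij}$.

## *4. The envelope soliton in an external potential*

In this section we assume only the following.

**(P1)** $V(x,t)=V_1+V_2$, with measurable parts satisfying $|V_1|\le\Lambda$ and $|\nabla^2V_2|\le\Lambda$, where $\nabla^2$ is the Hessian. The values $V_2(0,t)$ and $\nabla V_2(0,t)$ are bounded on bounded time intervals.

This covers square barriers, lattices, harmonic traps, uniform fields and their sums. The averaged potential

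$$\bar V(X,t)=\frac1M\int V(X+y,t)\,R_0^2(y)\,dy \tag{4.1}$$

has a bounded Hessian, since for $V_1$ the derivatives can be put on $R_0^2$. Newton's equation

$$\ddot X=-\nabla\bar V(X,t) \tag{4.2}$$

thus has a unique solution for all $t\ge 0$, for any initial position and velocity.

We call

$$T(y)=V(X+y,t)-\bar V(X,t)-y\cdot\nabla\bar V(X,t)$$

the *Tidal Potential* at $X$. For all $X$ and $t$ it satisfies

$$|T(y)|\le C_d\,\Lambda\,(1+|y|^2),\qquad \int T\,\nabla(R_0^2)\,dy=0 . \tag{4.3}$$

The bound is immediate for $V_1$. For $V_2$ it follows from Taylor's formula at $X$, since affine functions contribute nothing to $T$. The identity follows from $\int V(X+y,t)\nabla(R_0^2)\,dy=-M\nabla\bar V$ and $\int y_i\,\partial_j(R_0^2)=-M\delta_{ij}$.

Now let $X(t)$ solve (4.2), and set

$$\psi=R_0(y)\exp(iS),\qquad y=x-X(t),\qquad S=\dot X\cdot y+\int_0^t\left(\tfrac12|\dot X|^2-\bar V(X,s)\right)ds . \tag{4.4}$$

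Differentiation gives

$$i\psi_t+\tfrac12\Delta\psi-V\psi=f(y)\exp(iS),\qquad f=\tfrac12\Delta R_0-TR_0 . \tag{4.5}$$

By (4.3), $f$ is orthogonal to each $\partial_jR_0$, and

$$\|f\|_2+\|f\|_\infty\le C_1(1+\Lambda).$$

We may therefore define, as functions of $y$ and $t$,

$$\chi=\kappa^{-1}L^{-1}f,\qquad \sigma=(1-\Delta)\chi=\kappa^{-1}f+6R_0^2\chi .$$

Then $\|\sigma\|_\infty\le C_2(1+\Lambda)/\kappa$, where $C_1$ and $C_2$ depend only on $d$. From now on we assume

$$\kappa\ge C_*(1+\Lambda),\qquad C_*=\max\{C_2,\;C_0(C_1+1)\}. \tag{4.6}$$

Then $|\sigma|\le1$. Since $D=0$ for the wave (4.4), condition (3.4) holds. Moreover $N=\kappa(\sigma-6R_0^2\chi)\exp(iS)=f\exp(iS)$, so (4.5) is the wave equation (3.3). We have proved:

***Theorem 1.*** *Assume (P1) and (4.6). For every solution of Newton's equation (4.2), the rigid soliton (4.4) solves (3.3) exactly for all $t\ge0$. On this solution*

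$$N=-(Q+T)\,\psi ,$$

*so the nonlinearity cancels both the Quantum Potential and the Tidal Potential.*

The linear growth with $\Lambda$ in (4.6) cannot be improved. Take $d=1$ and $V=\Lambda x^2/2$. As in (2.2), a rigid sech envelope requires $N/\psi+Q+\Lambda y^2/2$ to be affine in $y$. On $|y|\le1$ we have $|N/\psi|\le7\kappa\cosh1$ and $|Q|\le\frac12$. On the same interval the uniform distance from $\Lambda y^2/2$ to the affine functions is $\Lambda/4$. Hence $\Lambda\le28\kappa\cosh1+2$.

## *5. Uniqueness and stability*

In section 4 we chose $\sigma$. We must still show that no other choice lets the envelope deform. For this we add a regularity assumption, whose constants do not enter (4.6).

**(P2)** $V$ is locally Lipschitz in $(x,t)$. On each bounded time interval, $-V$, $|\nabla V|$ and $|\partial_tV|$ are at most $C(1+|x|)$.

Let $\Sigma$ be the space of $\psi\in H^1\cap L^1$ with $|x|\psi\in L^2$. Write $\rho=|\psi|^2$ and $j=\operatorname{Im}(\bar\psi\nabla\psi)$. We call a distributional solution of (3.3)–(3.4) *admissible* if it is continuous in $t$ with values in $L^2$, is bounded in $\Sigma$ on bounded time intervals, and creates no energy:

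$$H(t)\le H(0)+\int_0^t\!\!\int\rho\,\partial_tV\,dx\,ds\qquad\text{for all } t\ge0. \tag{5.1}$$

The soliton (4.4) satisfies (5.1) with equality, by (4.2). Appendix B constructs an admissible solution for every initial wave in $\Sigma$.

Take any admissible solution with $\int\rho=M$. By Appendix A, its centre $Y=M^{-1}\int x\rho$ and mean velocity $v=M^{-1}\int j$ obey

$$\dot Y=v,\qquad M\dot v=-\int\rho\,\nabla V . \tag{5.2}$$

In the moving frame we put

$$\varphi(y,t)=\exp(-iv\cdot y)\,\psi(Y+y,t),\qquad R=|\varphi|,\qquad h=R-R_0 .$$

The quantity $J=\|\nabla\varphi\|_2^2-\|\nabla R\|_2^2\ge0$ measures the internal flow, because

$$|\operatorname{Im}(\bar\varphi\nabla\varphi)|^2=R^2\left(|\nabla\varphi|^2-|\nabla R|^2\right). \tag{5.3}$$

We measure the total deformation by $\delta=\alpha+w$, where

$$\alpha=\|h\|_1+\|\nabla h\|_2^2+J,\qquad w=\int(1+|y|^2)h^2\,dy .$$

We also write $\eta=\|h\|_2$, which is continuous in $t$.

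Fix a time $\tau$ and suppose $\delta(0)\le1$. Below, $C$ may depend on $V$, $\kappa$, $\tau$, $Y(0)$ and $v(0)$, but not otherwise on the solution. By Appendix A, $Y$, $v$ and $\delta$ are bounded by such a constant on $[0,\tau]$.

*The excess energy.* Define

$$G=H-\tfrac12M|v|^2-M\bar V(Y,t)-\tfrac12\|\nabla R_0\|_2^2 .$$

We have $\|\nabla\psi\|_2^2=\|\nabla\varphi\|_2^2+M|v|^2$. The function $R^2-R_0^2=2R_0h+h^2$ has zero integral and zero first moment. Taking $T$ and $f$ at the point $Y$, we obtain the identity

$$G=\tfrac12J+\tfrac12\|\nabla h\|_2^2+2\kappa\|D\|_1-2\int fh+\int Th^2 . \tag{5.4}$$

In the moving frame $D=Ah-2K(3R_0h^2+h^3)$. Sobolev's inequality gives $\|h\|_3^3\le\eta\|h\|_4^2\le C\eta\,\delta$. Hence, for $\eta\le1$,

$$\big|\,\|D\|_1-\|Ah\|_1\big|\le C(w+\eta\alpha).$$

The vanishing first moment gives $|\int yR_0h|=\frac12|\int yh^2|\le w$. So (3.5) and (4.6) imply

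$$2\kappa\|Ah\|_1-2\int fh\ \ge\ \left(\frac{2\kappa}{C_0}-2C_1(1+\Lambda)\right)\|h\|_1-2\kappa w\ \ge\ 2\|h\|_1-2\kappa w .$$

Also $|\int Th^2|\le Cw$ by (4.3). Consequently, for $\eta\le1$,

$$\left(\tfrac12-C\eta\right)\alpha-Cw\ \le\ G\ \le\ C\delta . \tag{5.5}$$

*The tails.* For $r\ge1$ let $q(y)=\max(|y|-r,0)$. The continuity equation and (5.3) give

$$\frac{d}{dt}\|qR\|_2^2=2\int q\,\nabla q\cdot\operatorname{Im}(\bar\varphi\nabla\varphi)\le2\|qR\|_2\sqrt J .$$

Thus $\|qR(t)\|_2\le\|qR(0)\|_2+\int_0^t\sqrt J\,ds$. Since $q\le|y|\le r+q$,

$$\sqrt{w(t)}\le2r\,\eta(t)+2\|qR_0\|_2+\sqrt{w(0)}+\int_0^t\sqrt J\,ds .$$

This holds for every $r\ge 1$, and exponential decay gives $\|qR_0\|_2\le Cr^{-6}$. At a given time with $0<\eta\le1$ we choose $r=\eta^{-1/7}$. The first two terms are then at most $C\eta^{6/7}$.

Nash's inequality [18] states that $\|h\|_2^{2+4/d}\le C\|h\|_1^{4/d}\|\nabla h\|_2^2$. It gives $\eta^{(2d+4)/(d+4)}\le C\alpha$, and hence $\eta^{10/7}\le C\alpha$ for $d\le3$ and $\eta\le1$. Therefore

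$$w(t)\le C\left(\eta(t)^{2/7}\alpha(t)+\delta(0)+\int_0^t\alpha\,ds\right). \tag{5.6}$$

This is trivially true also when $\eta(t)=0$.

*The work done by the potential.* From (5.1), (5.2) and (4.1),

$$G(t)\le G(0)+\int_0^t\!\!\int(\partial_tV+v\cdot\nabla V)(Y+y,s)\,(R^2-R_0^2)\,dy\,ds .$$

We have

$$\int(1+|y|)\,|R^2-R_0^2|\,dy\le C(\|h\|_1+w)\le C\delta , \tag{5.7}$$

so (P2) yields

$$G(t)\le G(0)+C\int_0^t\delta\,ds . \tag{5.8}$$

This is where the corner matters. The work is of first order in $h$, and so is our energy. A smooth energy would be of second order, and would give only $\dot G\le C\sqrt G$, which allows $G$ to grow from zero.

*Closing the estimate.* Insert (5.6) and (5.8) in (5.5). If $\eta_0\le1$ is small enough, then as long as $\eta\le\eta_0$ the terms $C\eta\alpha$ and $C\eta^{2/7}\alpha$ are absorbed by $\alpha/2$. Adding (5.6) to the resulting bound on $\alpha$ gives

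$$\delta(t)\le C\delta(0)+C\int_0^t\delta\,ds .$$

By Gronwall's lemma $\delta(t)\le C\delta(0)$ during that time. But $\eta^2\le\delta$ and $\eta$ is continuous. If $\delta(0)$ is small enough, $\eta$ therefore never reaches $\eta_0$, and the bound holds on all of $[0,\tau]$.

By (5.2) and (5.7), $|\dot v+\nabla\bar V(Y,t)|\le C\delta$. Since $\nabla\bar V$ is Lipschitz in space, Gronwall's lemma also bounds the distance from $(Y,v)$ to the Newtonian motion by $C\delta(0)$.

Finally, if $\delta=0$, then $R=R_0$ and $J=0$. By (5.3), $\bar\varphi\nabla\varphi=R_0\nabla R_0$, so $\varphi/R_0$ is constant in space. Together with Appendix B this proves:

***Theorem 2.*** *Assume (P1), (P2) and (4.6). Every initial wave in $\Sigma$ has an admissible solution for all $t\ge0$. For each solution $X$ of (4.2) and each $\tau>0$, there are constants $\delta_0,C_\tau>0$ such that every admissible solution with $\int\rho=M$, $Y(0)=X(0)$, $v(0)=\dot X(0)$ and $\delta(0)\le\delta_0$ satisfies*

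$$\delta(t)+|Y(t)-X(t)|+|v(t)-\dot X(t)|\le C_\tau\,\delta(0),\qquad 0\le t\le\tau .$$

*In particular, an admissible solution that starts as the soliton (4.4) equals that soliton for all $t\ge0$, up to a phase factor depending only on time. Its density and current are uniquely determined.*

## *6. Barriers, orbits and magnetic fields*

In ordinary units our unit of energy is $\hbar^2a^2/m$. If $1/a$ is the reduced Compton wavelength, this unit is $mc^2$. The single choice $\kappa=2C_*$ then covers every potential with $|V|\le mc^2$, however rapidly it varies.

For a square barrier of height $V_0>0$ on $|x|<\ell/2$ in one dimension, (4.1) gives

$$\bar V(X)=\tfrac12V_0\left[\tanh a(X+\ell/2)-\tanh a(X-\ell/2)\right].$$

An incoming soliton with mechanical energy $E$ therefore passes whole if

$$E>V_0\tanh(a\ell/2), \tag{6.1}$$

and is reflected whole if the inequality is reversed. *It can cross a barrier higher than its energy without splitting or radiating.* Theorem 1 covers the sharp barrier. Theorem 2 applies, with the same $\kappa$ and the corresponding $\bar V$, when the edges are ramps of any steepness.

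In three dimensions the Coulomb potential of a uniformly charged nucleus of finite radius is bounded and Lipschitz. Both theorems apply, and the soliton follows the orbits of the central potential $\bar V$ indefinitely.

A constant uniform magnetic field $B$ may be added when $\nabla V$ is bounded. For unit charge the kinetic operator is

$$\tfrac12\left(-i\nabla-\tfrac12B\times x\right)^2=-\tfrac12\Delta+\tfrac i2B\cdot(x\times\nabla)+\tfrac18|B\times x|^2 .$$

Larmor's rotating frame removes the middle term and leaves the nonlinearity unchanged. The rotated potential, together with the last term, satisfies (P2), and satisfies (P1) with $\Lambda+|B|^2/4$ in place of $\Lambda$. With this value in (4.6), both theorems hold in the rotating frame. In the original frame the envelope stays rigid, and its centre obeys the Lorentz equation $\ddot X=-\nabla\bar V+\dot X\times B$ exactly.

## *7. Concluding remarks*

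Compared with the model of [1], the main differences are:

- The envelope is exactly rigid in general potentials, including abrupt and time-dependent ones, and in three dimensions.
- Its shape, width and norm are singled out by the nonlinear energy, and need not be assumed.
- For potentials satisfying (P2), the rigid Newtonian motion is forced by the wave equation and the energy inequality, and is stable on finite time intervals.

The error terms and time restrictions of [5–8] are absent for a wave that starts as the soliton. This is achieved by the choice of nonlinearity, and does not sharpen the estimates for the equations treated in those papers.

Uniqueness is not proved for potentials with true jumps, or for initial waves other than the soliton. The point Coulomb singularity is not covered. The model is non-relativistic and has no spin or electromagnetic self-field, and we make no claim that it reproduces interference or the Born rule.

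## *Appendix A. The balance laws*

Let $\psi$ be admissible, and put $R=|\psi|$. Since $|N|\le\kappa(1+6R^2)$, the term $V\psi+N$ is locally square integrable. We mollify (3.3) in space, compute the time derivatives of density and current, and remove the mollification. As $\bar\psi N$ is real, we obtain in the sense of distributions

$$\rho_t+\operatorname{div}j=0, \tag{A.1}$$

$$j_t+\operatorname{div}\operatorname{Re}(\nabla\bar\psi\otimes\nabla\psi)-\tfrac14\nabla\Delta\rho=-\rho\nabla V+2\operatorname{Re}(\bar N\nabla\psi)-\nabla(\bar\psi N). \tag{A.2}$$

The gradient of an $H^1$ function vanishes almost everywhere on its zero set. Applied to $D$, this gives $\sigma\nabla D=\nabla|D|$, whatever values $\sigma$ takes where $D=0$. Applied to $\psi$, it shows that the zeros of $\psi$ do not contribute to $\bar N\nabla\psi$. Using $R=D+2KR^3$, we find

$$\operatorname{Re}(\bar N\nabla\psi)=\kappa(\sigma-6R^2K\sigma)\nabla R=\kappa\nabla|D|+2\kappa\left[\sigma\,K\nabla(R^3)-(K\sigma)\,\nabla(R^3)\right].$$

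Here $\nabla(R^3)\in L^1$, so the bracket has integral zero by the symmetry of $K$.

Now test (A.2) with a cut-off function of $x/n$ and let $n\to\infty$. The functions $|\nabla\psi|^2$, $\rho$, $|D|$ and $\bar\psi N$ are bounded in $L^1$, so their derivatives drop out. What remains is the second equation of (5.2).

The bound in $\Sigma$ likewise allows (A.1) to be tested with $1$, $x$, $|x|^2$ and $q^2(x-Y)$. This gives conservation of the norm, the first equation of (5.2), and the tail identity of section 5. For $Z=\int(1+|x|^2)\rho$ it gives, together with (5.1) and (P2),

$$\dot Z\le Z+\|\nabla\psi\|_2^2,\qquad \tfrac12\|\nabla\psi\|_2^2+2\kappa\|D\|_1\le H(0)+CZ+C\int_0^tZ\,ds . \tag{A.3}$$

By Gronwall's lemma, $Z$, $\|\nabla\psi\|_2$ and $\|D\|_1$ are bounded on $[0,\tau]$ in terms of $Z(0)$ and $H(0)$. So is $\|\psi\|_1\le\|D\|_1+2\|\psi\|_3^3$.

## *Appendix B. Existence of solutions*

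We round off the corner. For $0<\varepsilon\le1$ put

$$b(s)=\sqrt{s^2+\varepsilon^2}-\varepsilon,\qquad g(s)=\frac{s^3}{1+\varepsilon s},\qquad V_\varepsilon=\frac{V}{1+\varepsilon|x|^2},\qquad D_\varepsilon=b(|\psi|)-2Kg(|\psi|).$$

Let $H_\varepsilon$ be (3.2) with $V_\varepsilon$ in place of $V$ and $b(D_\varepsilon)$ in place of $|D|$. Its Hamilton equation has the single-valued nonlinearity

$$N_\varepsilon=\kappa\left[\sigma_\varepsilon\,b'(|\psi|)-2g'(|\psi|)\,K\sigma_\varepsilon\right]\frac{\psi}{|\psi|},\qquad \sigma_\varepsilon=b'(D_\varepsilon).$$

The maps $b'$ and $z\mapsto b'(|z|)z/|z|$ are bounded and Lipschitz, and $z\mapsto g'(|z|)z/|z|$ is Lipschitz. The map $\psi\mapsto g(|\psi|)$ is Lipschitz from bounded sets of $L^2$ to $L^1$. By the mapping properties of $K$, the map $N_\varepsilon$ is thus Lipschitz on bounded sets of $L^2$. On bounded time intervals $V_\varepsilon$ is bounded, and Lipschitz in $t$ uniformly in $x$.

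Choose initial waves in $C_c^\infty$ that converge to $\psi(0)$ in $\Sigma$ as $\varepsilon\to0$. The contraction principle gives a unique solution $\psi_\varepsilon$, which is global because its $L^2$ norm is conserved. Comparing $\psi_\varepsilon(t+s)$ with $\psi_\varepsilon(t)$ in Duhamel's formula shows that it is locally Lipschitz in $t$ with values in $L^2$. By the equation it is then locally bounded in $H^2$.

We may therefore differentiate $H_\varepsilon$, and obtain (5.1) with equality for $H_\varepsilon$ and $V_\varepsilon$. At $t=0$ we have $D_\varepsilon\to D$ in $L^1$, so $H_\varepsilon(0)\to H(0)$ by dominated convergence. The argument of (A.3), with the weight $|x|^2$ first truncated, now bounds $\|\nabla\psi_\varepsilon\|_2$, $\||x|\psi_\varepsilon\|_2$ and $\int b(D_\varepsilon)$ on $[0,\tau]$, uniformly in $\varepsilon$.

Since $|N_\varepsilon|\le\kappa(1+6|\psi_\varepsilon|^2)$, the time derivatives are bounded in $H^{-1}$ on every ball. Rellich's theorem, the moment bound and the Arzelà-Ascoli theorem give a subsequence converging to some $\psi$ in $C([0,\tau];L^2\cap L^3)$ for every $\tau$. For $s\ge0$ we have $|b(s)-s|\le\varepsilon$ and $|g(s)-s^3|\le\varepsilon s^4$. Hence $D_\varepsilon\to D$ in $L^2$ on every ball, uniformly on $[0,\tau]$.

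Along a further subsequence, $\psi_\varepsilon$ and $D_\varepsilon$ converge almost everywhere, while $\sigma_\varepsilon$ and $\sigma_\varepsilon\psi_\varepsilon/\sqrt{|\psi_\varepsilon|^2+\varepsilon^2}$ converge weakly-* in $L^\infty$. Both weak limits have modulus at most one. The first, $\sigma$, equals $\operatorname{sign}D$ where $D\ne0$. The second equals $\sigma\psi/|\psi|$ where $\psi\ne0$. Also $K\sigma_\varepsilon\to K\sigma$ weakly-*, and $g'(|\psi_\varepsilon|)\psi_\varepsilon/|\psi_\varepsilon|\to3|\psi|\psi$ locally in $L^1$. Thus $\psi$ solves (3.3)–(3.4).

It remains to pass to the limit in the energy at each fixed $t$. The kinetic term is weakly lower semicontinuous. Fatou's lemma applies to $b(D_\varepsilon)$ and to $[V_\varepsilon+C(1+|x|)]\rho_\varepsilon\ge0$. By the moment bound, $(1+|x|)\rho_\varepsilon$ converges in $L^1$ uniformly on $[0,\tau]$, which takes care of the added term and of the term with $\partial_tV_\varepsilon$. This gives (5.1). It also bounds $\|D\|_1$, and with it $\|\psi\|_1$. Hence $\psi$ is admissible.

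If $\psi(0)$ is the soliton, the uniqueness proved in section 5 identifies every such limit. *The rigid envelope is therefore also the limit, as $\varepsilon\to0$, of the envelopes given by these single-valued equations.*

## *References*

[1] R. Ekholdt, *A soliton model of the electron with an internal nonlinearity cancelling the de Broglie-Bohm quantum potential*, arXiv preprint, June 2009.

[2] A. Babin and A. Figotin, *Newton's law for a trajectory of concentration of solutions to nonlinear Schrödinger equation*, arXiv:1312.3688; *Wave-corpuscle mechanics for elementary charges*, arXiv:0812.2686.

[3] R. Schiller, Phys. Rev. 125 (1962) 1100; N. Rosen, Am. J. Phys. 32 (1964) 597.

[4] S. Moulieras, A. G. Monastra, M. Saraceno and P. Leboeuf, *Wavepacket dynamics in nonlinear Schrödinger equations*, arXiv:1107.0259.

[5] J. C. Bronski and R. L. Jerrard, *Soliton dynamics in a potential*, Math. Res. Lett. 7 (2000) 329.

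[6] J. Fröhlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, *Solitary wave dynamics in an external potential*, arXiv:math-ph/0309053.

[7] D. Bambusi and A. Maspero, *Freezing of energy of a soliton in an external potential*, arXiv:1503.08608.

[8] A. H. Ardila and R. Carles, *Soliton dynamics for the cubic-quintic nonlinear Schrödinger equation with a potential*, arXiv:2609.25648.

[9] T. Durt, *Generalized guidance equation for peaked quantum solitons: the single particle case*, arXiv:1602.03133; A. Drezet, *Quantum solitodynamics: non-linear wave mechanics and pilot-wave theory*, arXiv:2205.04706.

[10] S. De Martino, S. De Siena and F. Illuminati, *Dynamics of generalized coherent states*, arXiv:quant-ph/9501010.

[11] J. Vaníček, *Family of Gaussian wavepacket dynamics methods from the perspective of a nonlinear Schrödinger equation*, arXiv:2302.10221.

[12] M. Radonjić, S. Prvanović and N. Burić, *System of classical nonlinear oscillators as a coarse-grained quantum system*, Phys. Rev. A 84 (2011) 022103.

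[13] W. I. Zangwill, *Non-linear programming via penalty functions*, Management Science 13 (1967) 344.

[14] M. Mohammadi, *Introducing a relativistic nonlinear field system with a single stable non-topological soliton solution in 1+1 dimensions*, arXiv:1811.06088.

[15] P. Bégout and J. I. Díaz, *On the compactness of the support of solitary waves of the complex saturated nonlinear Schrödinger equation and related problems*, arXiv:2501.07181.

[16] D. Navia and Á. S. Sanz, *Exploring the nonclassical dynamics of the "classical" Schrödinger equation*, arXiv:2312.02977.

[17] M. I. Weinstein, SIAM J. Math. Anal. 16 (1985) 472; M. K. Kwong, Arch. Rational Mech. Anal. 105 (1989) 243; S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, *Spectra of linearized operators for NLS solitary waves*, arXiv:math/0611483, section 1 and Lemma 2.1.

[18] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958) 931.
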